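\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Ag}{{\rm Ag}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\e}{\varepsilon}
\newcommand{\sh}{\mathsf s}
\newcommand{\tsh}{\mathsf t}
\newcommand{\N}{\mathcal N}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Functions of several commuting contractions under perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Peller's Lipschitz type estimate for Besov functions of pairs of commuting contractions remains true for triples, and that in the operator norm it fails for four or more contractions. In Schatten--von Neumann norms we replace the Besov class with the largest possible class, that of all analytic Lipschitz functions. This is done for pairs when $1<p<\infty$, and for any number of commuting contractions when $p=2$.
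\end{abstract}

\maketitle

\section{\bf Introduction}

Let $T=(T_1,\dots,T_d)$ and $R=(R_1,\dots,R_d)$ be $d$-tuples of commuting contractions on Hilbert space, and let $f$ be analytic in the polydisk $\D^d$. The subject of this paper is the inequality
\begin{equation}\label{main}
\|f(T)Q-Qf(R)\|_p\le\const\|f\|\max_j\|T_jQ-QR_j\|_p .
\end{equation}
Here $Q$ is a bounded operator, $\|f\|$ is the norm of $f$ in a suitable function class, and $\|\cdot\|_p$ is the norm of the Schatten--von Neumann class $\bS_p$ (the operator norm if $p=\infty$). For $Q=I$ this is a Lipschitz type estimate.

Peller \cite{P2} obtained such estimates for $d=2$ and the analytic Besov class $B^1_{\infty,1}(\T^2)_+$; see \cite{AP2} for pairs of dissipative operators. For commuting self-adjoint operators the Besov condition suffices for every $d$ \cite{NP}. For contractions, however, the proof rests on Ando's dilation theorem \cite{An}, and triples need not even satisfy von Neumann's inequality \cite{V}. In \S\,\ref{Lips} and \S\,\ref{four} we find the exact range of Peller's theorem:

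\smallskip
\emph{In the operator norm, \eqref{main} holds for the class $B^1_{\infty,1}(\T^d)_+$ if and only if $d\le3$. For $d=3$ it holds in every $\bS_p$, $1\le p\le\infty$.}
\smallskip

The same threshold governs H\"older type estimates. The reason is that the Lipschitz problem in $d$ variables is quantitatively equivalent to von Neumann's inequality in $d-1$ variables (Theorem \ref{Bern}). The proof uses Agler's realization theorem \cite{Ag} and the method of commuting operator coefficients, which we take from Hartz \cite{H}, who traces it to Daher and Pisier.

The failure of von Neumann's inequality for triples with any constant is the main result of the recent preprint \cite{X}, and we claim no priority for it. We have seen only a summary of that preprint, so we cannot compare constructions or rates. The quantitative form that we use is proved in full in \S\,\ref{four}.

Scalar tuples show that \eqref{main} forces $f$ to be Lipschitz. For $1<p<\infty$ this condition is known to be sufficient in the case of self-adjoint operators \cite{PS}, commuting self-adjoint tuples \cite{KPSS}, \cite{CMPS}, and a single contraction \cite{KPSS}. In \S\,\ref{HS} and \S\,\ref{Sp} we prove the following:

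\smallskip
\emph{Inequality \eqref{main} holds for all analytic Lipschitz functions if $p=2$ and $d$ is arbitrary, and also if $d=2$ and $1<p<\infty$.}
\smallskip

Thus the failure of von Neumann's inequality is no obstacle in the Hilbert--Schmidt norm. We have not been able to decide whether the Lipschitz condition suffices when $d\ge3$ and $1<p<\infty$, $p\ne2$. Nor do we determine the exact power of the logarithm that is lost in the operator norm when $d\ge4$.

\section{\bf Besov classes and functional calculus}\label{Bes}

Throughout, $d\ge2$ and Hilbert spaces are separable. Constants may depend on $d$ and on the exponents involved, but not on the functions or operators.

Fix a smooth function $\psi\ge0$ supported in $[\frac12,2]$ with $\sum_{m\in\Z}\psi(2^{-m}x)=1$ for $x>0$. If $f=\sum_kf^{[k]}$ is the expansion of an analytic function in homogeneous polynomials, put
$$
f_0=f^{[0]}+f^{[1]},\qquad f_m=\sum_k\psi(2^{-m}k)f^{[k]},\quad m\ge1.
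$$
Both $f_m$ and $f_0+\dots+f_m$ are obtained by integrating $f(\zeta z)$, $\zeta\in\T$, against kernels with uniformly bounded $L^1$ norms. The Besov class $B^1_{\infty,1}(\T^d)_+$ and the H\"older class $\Lambda_\alpha(\T^d)_+$, $0<\alpha<1$, are given by the norms
$$
\|f\|_{B^1_{\infty,1}}=\sum_m2^m\|f_m\|_\infty,\qquad
\|f\|_{\Lambda_\alpha}=\sup_m2^{m\alpha}\|f_m\|_\infty,
$$
which are equivalent to the usual ones. An analytic function is Lipschitz if $\|f\|_{\Lip}=\max_j\sup_{\D^d}|\partial_jf|<\infty$. Such functions form a class strictly larger than $B^1_{\infty,1}(\T^d)_+$ and contained in each $\Lambda_\alpha(\T^d)_+$.

The \emph{Agler norm} $\|f\|_\Ag$ of a polynomial is the supremum of $\|f(T)\|$ over all $d$-tuples of commuting contractions. Let $K_d(n)$ be the best constant in the inequality $\|f\|_\Ag\le K_d(n)\|f\|_\infty$ for polynomials of degree at most $n$ in each variable. Then $K_1(n)=K_2(n)=1$, and by \cite[Proposition 3.1]{H},
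\begin{equation}\label{Hartz}
K_d(n)\le\const\,(\log(n+1))^{d-2}.
\end{equation}
So for $f$ in any of the above classes the series $f(T)=\sum_mf_m(T)$ converges in norm, and we take it as the definition of $f(T)$.

The norms $\|\cdot\|_p$ are lower semicontinuous in the weak operator topology. Hence it suffices to prove \eqref{main} for polynomials and, after replacing $T,R$ with $rT,rR$, for strict contractions.

\section{\bf Operator inequalities in the Agler norm}\label{Agl}

Let $\|f\|_\Ag\le1$. By Agler's theorem \cite{Ag}, there are a Hilbert space $E=E_1\oplus\dots\oplus E_d$ and a unitary operator $\mathcal U=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on $\C\oplus E$ such that $f(z)=A+BZ(I-DZ)^{-1}C$, where $Z=\bigoplus_jz_jI_{E_j}$. Put $a(z)=(I-DZ)^{-1}C$ and $b(z)=B(I-ZD)^{-1}$, and let $a_j,b_j$ be their components in $E_j$. Direct multiplication gives
\begin{equation}\label{dec}
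f(z)-f(w)=\sum_j(z_j-w_j)\,b_j(z)a_j(w),
\end{equation}
\begin{equation}\label{col}
\begin{pmatrix}f\\a\end{pmatrix}=\mathcal U\begin{pmatrix}1\\Za\end{pmatrix},\qquad
\begin{pmatrix}f&b\end{pmatrix}=\begin{pmatrix}1&bZ\end{pmatrix}\mathcal U .
\end{equation}

\begin{thm}\label{AgLip}
If $f$ is a polynomial of total degree at most $n$ and $1\le p\le\infty$, then
$$
\|f(T)Q-Qf(R)\|_p\le e\,n\,\|f\|_\Ag\sum_j\|T_jQ-QR_j\|_p .
$$
\end{thm}

\Pf Suppose first that $\|f\|_\Ag\le1$ and $\|T_j\|,\|R_j\|\le r<1$. By \eqref{col}, $\|a(R)h\|^2\le\|h\|^2+r^2\|a(R)h\|^2$ for every vector $h$. So if $a^{(i)}$ are the coordinates of $a$ in an orthonormal basis, then the column $\{a^{(i)}(R)\}_i$ has norm at most $(1-r^2)^{-1/2}$. Applying this to the transposed tuple, we get the same bound for the row $\{a^{(i)}(R)\}_i$. The same is true of $b(T)$.

By \cite[Theorem 3.1]{P2}, $\|\sum_iB_iXA_i\|_p\le\|X\|_p$ whenever the rows and columns formed from $\{A_i\}$ and $\{B_i\}$ are contractions. Therefore \eqref{dec} gives
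$$
\|f(T)Q-Qf(R)\|_p\le(1-r^2)^{-1}\sum_j\|T_jQ-QR_j\|_p .
$$
In the general case, apply this to $rT$, $rR$ and $f(\cdot/r)$ with $r=n/(n+1)$. We have $r/(1-r^2)\le n$, and the maximum principle for $\lambda\mapsto\lambda^nf(T/\lambda)$ gives $\|f(\cdot/r)\|_\Ag\le r^{-n}\|f\|_\Ag\le e\|f\|_\Ag$. \bl

\medskip
The next statement is a variant of Hartz's inequality for band-limited polynomials \cite[\S\,2]{H}. Below $d\zeta$ is normalized Lebesgue measure on $\T$.

\begin{lem}\label{band}
If $f_m$ has degree at most $n$ in each variable, then $\|f_m\|_\Ag\le4d\,K_{d-1}(n)\|f_m\|_\infty$.
\end{lem}

\Pf The case $m=0$ is trivial, and we may assume $n\le2^{m+1}$. Put $g(z)=\int_0^1f_m(tz)\,dt/t$. Then $f_m=\sum_jz_j\partial_jg$, and $\|g\|_\infty\le2^{1-m}\|f_m\|_\infty$ by the Schwarz lemma. Let $h(z)=\sum_{k<n}z^k$. The coefficient of $z^{k-1}$ in $h^2$ equals $k$ for $1\le k\le n$, and so
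$$
(\partial_dg)(T)=\int_\T\bar\zeta\,h(\bar\zeta T_d)\,g(T_1,\dots,T_{d-1},\zeta)\,h(\bar\zeta T_d)\,d\zeta .
$$
For a unit vector $x$ we have $\int\|h(\bar\zeta T_d)x\|^2d\zeta\le n$, and likewise for the adjoint. By the Cauchy--Schwarz inequality, $\|\partial_dg\|_\Ag\le nK_{d-1}(n)\|g\|_\infty$. The other derivatives are treated in the same way. \bl

\section{\bf Lipschitz and H\"older type estimates}\label{Lips}

Let $L_d(n)$ be the best constant in the Bernstein type inequality
$$
\|f(T)-f(R)\|\le L_d(n)\|f\|_\infty\max_j\|T_j-R_j\|
$$
for polynomials of degree at most $n$ in each variable.

\begin{thm}\label{Bern}
$nK_{d-1}(n)\le L_d(n)\le\const\, nK_{d-1}(n)$.
\end{thm}

\Pf By Theorem \ref{AgLip} and Lemma \ref{band},
\begin{equation}\label{piece}
\|f_m(T)Q-Qf_m(R)\|_p\le\const2^mK_{d-1}(n)\|f_m\|_\infty\max_j\|T_jQ-QR_j\|_p
\end{equation}
if $f_m$ has degree at most $n$ in each variable. Summing over $2^{m-1}<dn$ gives the upper bound. For the lower bound, take a polynomial $g$ in $d-1$ variables and commuting contractions $T'=(T_1,\dots,T_{d-1})$. Put
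\begin{equation}\label{test}
f(z)=z_d^n\,g(z_1,\dots,z_{d-1}),\qquad T=(T',I),\qquad R=(T',rI).
\end{equation}
Then $f(T)-f(R)=(1-r^n)g(T')$, and it remains to let $r\to1$. \bl

\begin{thm}\label{three}
Let $T$ and $R$ be triples of commuting contractions and let $1\le p\le\infty$. If $f\in B^1_{\infty,1}(\T^3)_+$, then
$$
\|f(T)Q-Qf(R)\|_p\le\const\|f\|_{B^1_{\infty,1}}\max_j\|T_jQ-QR_j\|_p .
$$
If $f\in\Lambda_\alpha(\T^3)_+$, $0<\alpha<1$, then
$$
\|f(T)-f(R)\|\le\const\|f\|_{\Lambda_\alpha}\max_j\|T_j-R_j\|^\alpha .
$$
\end{thm}

\Pf Since $K_2(n)=1$, the first inequality follows by summing \eqref{piece}. For the second we argue as in \cite{AP1}. Put $\delta=\max_j\|T_j-R_j\|$. By \eqref{piece} and Lemma \ref{band},
$$
\|f_m(T)-f_m(R)\|\le\const\|f\|_{\Lambda_\alpha}2^{-m\alpha}\min(1,2^m\delta),
$$
and these bounds sum to at most $\const\|f\|_{\Lambda_\alpha}\delta^\alpha$. \bl

\medskip
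For $d\ge4$, \eqref{piece} and \eqref{Hartz} give \eqref{main} with the stronger norm $\sum_m2^m(m+1)^{d-3}\|f_m\|_\infty$.

\section{\bf Four or more contractions}\label{four}

We begin with a restriction on the Taylor coefficients of polynomials with bounded Agler norm.

\begin{lem}\label{walk}
Let $\Gamma\subset\Z_+^3$ be a finite set such that, for each $j$, the coordinates $\gamma_j$, $\gamma\in\Gamma$, are distinct powers of $9$. Suppose that every subset of $\Gamma$ on which some two coordinates induce the same order has at most $\ell$ elements. Then
$$
\sum_{\gamma\in\Gamma}|\widehat f(\gamma)|\le3\ell\,\|f\|_\Ag .
$$
\end{lem}

\Pf Let $\|f\|_\Ag=1$, and let $e_1,e_2,e_3$ be the standard basis of $\Z^3$. Comparing Taylor coefficients in \eqref{col}, we obtain
$$
\sum_j\|\widehat a_j(\alpha)\|^2\le I(\alpha):=\delta_{\alpha,0}+\sum_j\|\widehat a_j(\alpha-e_j)\|^2 .
$$
Consider the random walk that starts at $0$, moves from $\alpha$ to $\alpha+e_j$ with probability $\|\widehat a_j(\alpha)\|^2/I(\alpha)$, and otherwise stops. By induction, it uses the edge $(\alpha,\alpha+e_j)$ with probability $\|\widehat a_j(\alpha)\|^2$. The function $b$ defines a second walk in the same way.

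For $\gamma\in\Gamma$, put $\lambda(\alpha)=\sum_j\alpha_j/\gamma_j$. This number is never $3/2$, since the $\gamma_j$ are odd. Let $C_\gamma$ be the set of edges $(\alpha,\alpha+e_j)$ of the box $0\le\alpha\le\gamma$ such that $\lambda(\alpha)<3/2<\lambda(\alpha+e_j)$. Adding the coefficients of $z^{\gamma-\alpha}w^\alpha$ in \eqref{dec} over all $\alpha$ with $\lambda(\alpha)<3/2$, we get
$$
\widehat f(\gamma)=\sum_{(\alpha,\alpha+e_j)\in C_\gamma}\widehat b_j(\gamma-\alpha-e_j)\,\widehat a_j(\alpha).
$$
The set $C_\gamma$ is invariant under $\alpha\mapsto\gamma-\alpha$, and an increasing path uses at most one of its edges. Hence $|\widehat f(\gamma)|$ is at most the average of the probabilities that the two walks cross $C_\gamma$.

It remains to show that an increasing path crosses at most $3\ell$ of the sets $C_\gamma$. If it crosses $C_\gamma$, then it contains a point $\alpha$ such that $\gamma_i/4\le\alpha_i\le\gamma_i$ for two indices $i$. Fix this pair of indices. If such a point for $\gamma$ occurs no later than such a point for $\gamma'\ne\gamma$, then $\gamma'_i\ge\gamma_i/4$, and so $\gamma_i'>\gamma_i$, for both $i$. Thus each of the three pairs of indices accounts for at most $\ell$ elements of $\Gamma$. \bl

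\medskip
The next proof combines two known devices. One is the Rudin--Shapiro type construction of Fournier \cite{F}. The other is a triple of permutations with short common subsequences, see \cite{BBH}.

\begin{thm}\label{K3}
$K_3(n)\ge c(\log n)^{1/6}$ for some $c>0$.
\end{thm}

\Pf For $j=1,2,3$, order $\{1,\dots,\ell\}^3$ lexicographically, reversing the order of the $j$th digit. Let $\pi_j(s)$ be the position of $s$ in this order. Put $\gamma(s)=(9^{\pi_1(s)},9^{\pi_2(s)},9^{\pi_3(s)})$.

Two points are ordered in the same way by $\pi_1$ and $\pi_2$ only if the first digit in which they differ is the third. So a set on which $\pi_1$ and $\pi_2$ induce the same order has at most $\ell$ elements, and similarly for the other pairs. Thus Lemma \ref{walk} applies to $\Gamma=\{\gamma(s)\}$.

For $|\xi_1|,\dots,|\xi_\ell|\le1$, let $G(\xi_1,\dots,\xi_\ell)$ be the upper right entry of the product of the contractions
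$$
(1+\kappa^2)^{-1/2}\begin{pmatrix}1&\kappa\xi_i\\-\kappa\bar\xi_i&1\end{pmatrix},
\quad i=1,\dots,\ell,\qquad\kappa=\ell^{-1/2}.
$$
Then $|G|\le1$ and
\begin{equation}\label{G}
G=(1+\kappa^2)^{-\ell/2}\sum_{m\ge0}(-1)^m\kappa^{2m+1}\sum_{i_0<\dots<i_{2m}}\xi_{i_0}\bar\xi_{i_1}\xi_{i_2}\cdots\bar\xi_{i_{2m-1}}\xi_{i_{2m}} .
\end{equation}
Define trigonometric polynomials on $\T^3$ by
$$
f_{ab}=G\big((z^{\gamma(a,b,c)})_{c=1}^\ell\big),\qquad
f_a=G\big((f_{ab})_{b=1}^\ell\big),\qquad
f=G\big((f_a)_{a=1}^\ell\big).
$$
Clearly, $\|f\|_\infty\le1$.

An alternating sum of an odd number of terms of a monotone sequence lies between its first and last terms. So by \eqref{G}, if the $z_j$-spectra of $\xi_1,\dots,\xi_\ell$ lie in disjoint, monotonically arranged intervals, then the $z_j$-spectrum of $G(\xi)$ lies in the convex hull of these intervals. Applying this three times, we see that $f$ is an analytic polynomial of degree at most $9^{\ell^3}$ in each variable.

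Every monomial in the expansion of $f$ has exponent $\sum_s\epsilon_s\gamma(s)$ with $\epsilon_s\in\{0,\pm1\}$, and by lacunarity such representations are unique. Hence only the linear terms of \eqref{G} contribute to $\widehat f(\gamma(s))$, and
$$
\widehat f(\gamma(s))=\big((1+\kappa^2)^{-\ell/2}\kappa\big)^3\ge(e\ell)^{-3/2}.
$$
By Lemma \ref{walk}, $\|f\|_\Ag\ge\ell^{1/2}/(3e^{3/2})$. \bl

\begin{thm}\label{fail}
Let $d\ge4$. Then, for $n\ge2$,
$$
c\,n(\log n)^{\lfloor(d-1)/3\rfloor/6}\le L_d(n)\le\const\,n(\log n)^{d-3}
$$
with $c>0$. There is $f\in B^1_{\infty,1}(\T^d)_+$ for which $\|f(T)-f(R)\|/\max_j\|T_j-R_j\|$ is unbounded on $d$-tuples of commuting contractions. The H\"older type estimate of Theorem \ref{three} also fails, for every $\alpha\in(0,1)$.
\end{thm}

\Pf Tensor products show that $K_{d-1}(n)\ge K_3(n)^{\lfloor(d-1)/3\rfloor}$. So the first assertion follows from Theorems \ref{Bern} and \ref{K3} and from \eqref{Hartz}.

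In \eqref{test}, take $r=1-1/n$ and $g$ of degree at most $n$ in each variable with $\|g\|_\infty=1$. Then $\|f\|_{B^1_{\infty,1}}\le\const n$, $\|f\|_{\Lambda_\alpha}\le\const n^\alpha$ and $\max_j\|T_j-R_j\|=1/n$. On the other hand, $\|f(T)-f(R)\|\ge\frac12\|g(T')\|$, which can be made arbitrarily large. The remaining assertions follow from the Banach--Steinhaus theorem. \bl

\section{\bf Hilbert--Schmidt estimates}\label{HS}

\begin{thm}\label{S2}
For every $d$, every analytic Lipschitz function $f$ on $\D^d$, and all $d$-tuples $T,R$ of commuting contractions,
$$
\|f(T)Q-Qf(R)\|_2\le\const\|f\|_{\Lip}\max_j\|T_jQ-QR_j\|_2 .
$$
\end{thm}

Substituting a contraction into a polynomial with commuting operator coefficients costs, in general, a logarithmic factor \cite{H}. We show that this loss disappears after averaging between two doubly commuting contractions.

\begin{lem}\label{avg}
Let $A,B$ be strict contractions on a Hilbert space $\mathcal K$ with $AB=BA$ and $AB^*=B^*A$. Let $F(\zeta)=\sum F_n\zeta^n$ be a polynomial whose coefficients commute with $A$ and $B$. If $\omega:[0,1]\to[0,1]$ is continuous, $0<s\le1$ and $0<\e<1$, then
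$$
\Big\|\int_0^1\omega(t)F\big(A+st(B-A)\big)\,dt\Big\|\le C_\e s^{-\e}\max_{\zeta\in\T}\|F(\zeta)\| .
$$
\end{lem}

{\bf Proof of Theorem \ref{S2}.} Let $f$ be a polynomial and let the contractions be strict. The operators $A_j:X\mapsto T_jX$ and $B_j:X\mapsto XR_j$ on $\bS_2$ all commute, and $A_j$ commutes with $B_j^*$. For $t\in[0,1]^d$ write $t\circ z=(t_1z_1,\dots,t_dz_d)$. Put
$$
\varphi_j(z,w)=\int_0^1\int_{[0,1]^d}t_j\,(\partial_jf)\big(z+s\,t\circ(w-z)\big)\,dt\,ds .
$$
Then $\sum_j(w_j-z_j)\varphi_j(z,w)=\int f(z+t\circ(w-z))\,dt-f(z)$, and the last integral is symmetric in $z$ and $w$. Hence
$$
f(z)-f(w)=\sum_j\big(\varphi_j(z,w)+\varphi_j(w,z)\big)(z_j-w_j).
$$
For fixed $s$, apply Lemma \ref{avg} with $\e=1/(2d)$ to each of the $d$ variables in turn. We obtain $\|\varphi_j(A,B)\|\le\const\|f\|_\Lip\int_0^1s^{-1/2}ds$, and the same bound for $\varphi_j(B,A)$. It remains to substitute left and right multiplications into the above polynomial identity and apply it to $Q$. \bl

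\medskip
{\bf Proof of Lemma \ref{avg}.} Assume $\max_\T\|F\|=1$. Unlabelled norms of functions below are norms in $L^2(\T^2)$.

\emph{Step 1. Bilinear forms.} Define $\pi:H^2(\D^2;\mathcal K)\to\mathcal K$ by
$$
\pi(z^kw^lh)=A^kB^l(I-AA^*)^{1/2}(I-BB^*)^{1/2}h .
$$
Double commutation gives $\pi\pi^*=I$. Define $\pi'$ in the same way for the transposes of $A$ and $B$ on the dual space. Consider the bilinear forms $F_n(x,y)=\langle F_n\pi x,\pi'y\rangle$. The factors $z$ and $w$ can be moved freely from one argument to the other. For $G$ analytic in $\D^2$ and polynomials $x,y$, put
$$
\Lambda_G(x,y)=\sum_nF_n(G^{[n]}x,y),\qquad
[G](z,w)=\|\lambda\mapsto G(\lambda z,\lambda w)\|_{H^2},\quad z,w\in\T .
$$
If $G=G_1G_2$, then $\Lambda_G(x,y)$ is the limit as $\rho\uparrow1$ of
$$
\int_\T\sum_n\zeta^nF_n\big(G_1(\rho\bar\zeta\,\cdot)x,\,G_2(\rho\bar\zeta\,\cdot)y\big)\,d\zeta .
$$
By the Cauchy--Schwarz inequality,
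\begin{equation}\label{CS}
|\Lambda_{G_1G_2}(x,y)|\le\big\|[G_1]x\big\|\,\big\|[G_2]y\big\| .
\end{equation}
Put $m_t=z+st(w-z)$, $k_\omega=\int_0^1\omega(t)(1-m_t)^{-1}dt$ and $\Lambda=\Lambda_{k_\omega}$. We have to prove that $|\Lambda(x,y)|\le\const s^{-\e}\|x\|\,\|y\|$.

Since $\operatorname{Re}k_\omega\ge0$, the function $k_\omega$ has an analytic square root. Let $q=1/(1-\e)$. For $z,w\in\T$ and $h\in H^{1/\e}$, the pairing of $h$ with $\lambda\mapsto k_\omega(\lambda z,\lambda w)$ equals $\int_0^1\omega(t)h(m_t)\,dt$. The point $m_t$ runs over a segment of length $s|z-w|$ in the closed disk, and arc length on such a segment is a Carleson measure with an absolute constant. By H\"older's inequality and duality,
\begin{equation}\label{Hq}
\|\lambda\mapsto k_\omega(\lambda z,\lambda w)\|_{H^q}\le\const\,(s|z-w|)^{-\e}.
\end{equation}

\emph{Step 2. A single scale.} Let $M\ge1$ be an integer and $v=M|z-w|$. We claim that
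\begin{equation}\label{loc}
|\Lambda(z^Mx,y)|\le\const s^{-\e}\big\|(v^{-\e/2}+v)x\big\|\,\big\|(v^{-\e/2}+1)y\big\| .
\end{equation}
With $r=M/(M+1)$, we have
$$
k_\omega=\frac{\int_0^1\omega}{1-rz}+(1-r)z\,\frac{k_\omega}{1-rz}+(w-z)\,\frac{k_{st\omega}}{1-rz}.
$$
For the first term, put $h_1(z)=(1-rz)^{-1}$ and $h_2(z)=(M+1)^{-1}\sum_{i=0}^Mr^{i-M}z^i$. The coefficient of $z^{n+M}$ in $h_1h_2$ is $r^n$. Therefore
$$
\sum_nr^nF_n(z^{n+M}x,y)=\int_\T\zeta^M\sum_n\zeta^nF_n\big(h_1(\bar\zeta z)x,h_2(\bar\zeta z)y\big)\,d\zeta ,
$$
which has modulus at most $\|h_1\|_{H^2}\|h_2\|_{H^2}\|x\|\,\|y\|\le e\|x\|\,\|y\|$.

For the other two terms, let $H$ be the fraction that occurs in the term. By \eqref{Hq} and H\"older's inequality,
$$
[H^{1/2}]^2\le\const\,(s|z-w|)^{-\e}M^{1-\e}=\const s^{-\e}Mv^{-\e}.
$$
Apply \eqref{CS} with $G_2=H^{1/2}$, putting the linear factor in $G_1$. This proves \eqref{loc}. The identity $m_t-rw=(1-r)w+(1-st)(z-w)$ gives the same estimate with $w^M$ in place of $z^M$.

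\emph{Step 3. Smoothing.} Put $v_k=2^k|z-w|$, $\phi_k=2^{-k}\sum_{i<2^k}(w/z)^i$ and $\theta_k=P(\phi_k)$, where $P(\lambda)=\lambda^3(4-3\lambda)$. Then $\theta_0=1$, $|\phi_k|\le\min(1,2/v_k)$ and $|1-\phi_k|\le v_k$. Write $\theta_k-\theta_{k+1}=a_kb_k$, where
$$
a_k=\phi_k-\phi_{k+1},\qquad b_k=\int_0^1P'(\phi_{k+1}+\tau a_k)\,d\tau .
$$
These are polynomials in $w/z$ of degrees less than $2\cdot2^k$ and $6\cdot2^k$. Since $P'(\lambda)=12\lambda^2(1-\lambda)$,
$$
|a_k|\le\const\min(v_k,v_k^{-1}),\qquad|b_k|\le\const\min(v_k,v_k^{-2}).
$$
If $M=2^k$ and $X$ is divisible by $z^{9M}$, then $\Lambda(a_kb_kX,y)=\Lambda(z^M\cdot z^{-3M}b_kX,\,z^{2M}a_ky)$. So \eqref{loc} gives
\begin{equation}\label{ab}
|\Lambda(a_kb_kX,y)|\le\const s^{-\e}\|\eta_kX\|\,\|\eta_ky\|,\qquad\eta_k=\min(v_k^{1/2},v_k^{-1}).
\end{equation}
Note that $\sum_k\eta_k^2\le\const$ on $\T^2$.

Split $x=x_{-1}+\sum_{m\ge0}(x_m^++x_m^-)$ as follows. The part $x_{-1}$ contains the monomials of total degree less than $18$. The monomials $z^\alpha w^\beta$ of total degree in $[18\cdot2^m,36\cdot2^m)$ go to $x_m^+$ if $\alpha\ge\beta$, and to $x_m^-$ otherwise. Then
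$$
\sum_m(1-\theta_m)x_m^+=\sum_ka_kb_kX_k,\qquad X_k=\sum_{m>k}x_m^+ ,
$$
and $X_k$ is divisible by $z^{9\cdot2^k}$. Multiplication by a function of $w/z$ preserves the orthogonality of different total degrees. Hence
$$
\sum_k\|\eta_kX_k\|^2=\sum_k\sum_{m>k}\|\eta_kx_m^+\|^2\le\const\|x\|^2 .
$$
We treat $x_m^-$ in the same way, with $z$ and $w$ interchanged. Put $\tilde x_{-1}=x_{-1}$, $\tilde x_m=\theta_mx_m^++\bar\theta_mx_m^-$ and $\tilde x=\sum\tilde x_m$. This is an analytic polynomial, and $\|\tilde x\|\le\const\|x\|$. Summing \eqref{ab}, we get
$$
|\Lambda(x-\tilde x,y)|\le\const s^{-\e}\|x\|\,\|y\| .
$$
The roles of the two arguments are symmetric, so the same bound holds for $\Lambda(\tilde x,y-\tilde y)$.

\emph{Step 4. The term $\Lambda(\tilde x,\tilde y)$.} If $u$ is a polynomial of degree less than $N$ in $z$, then $\|u(z,w)\|^2\le N\int_\T\|u(\zeta,w)\|^2d\zeta$. Using this bound where $|z-w|\le1/N$, we obtain
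\begin{equation}\label{Nik}
\big\||z-w|^{-\e/2}u\big\|\le\const N^{\e/2}\|u\| .
\end{equation}
Let $m\ge m'$, $m\ge0$ and $M=2^m$. Write $\theta_m=\phi_m\cdot\phi_m^2(4-3\phi_m)$ and move the factor $z^M\phi_m$ to the second argument. By \eqref{loc} and \eqref{Nik},
\begin{align*}
|\Lambda(\theta_mx_m^+,\tilde y_{m'})|&\le\const s^{-\e}\|v_m^{-\e/2}x_m^+\|\,\|v_m^{-\e/2}\tilde y_{m'}\|\\
&\le\const s^{-\e}2^{(m'-m)\e/2}\|x_m^+\|\,\|\tilde y_{m'}\| .
\end{align*}
The terms with $x_m^-$ and the terms with $m<m'$ are symmetric to these. The term $m=m'=-1$ is bounded by \eqref{CS} with $G_1=G_2=k_\omega^{1/2}$, together with \eqref{Hq} and \eqref{Nik}. Since the matrix $\{2^{-|m-m'|\e/2}\}$ is bounded on $\ell^2$, the proof is complete. \bl

\section{\bf Schatten--von Neumann estimates for pairs}\label{Sp}

\begin{thm}\label{pairs}
Let $1<p<\infty$ and let $f$ be an analytic Lipschitz function on $\D^2$. Then for all pairs $T,R$ of commuting contractions,
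$$
\|f(T)Q-Qf(R)\|_p\le\const\|f\|_{\Lip}\max_j\|T_jQ-QR_j\|_p .
$$
\end{thm}

We pass to a matrix model and split $Q$ into a Hankel matrix and two parts that can be reduced to the unitary case. We use three known results, each valid for $1<p<\infty$.

\smallskip
(a) If $M,N$ are $k$-tuples of commuting normal operators, $g$ is Lipschitz on $\C^k$ and $Y\in\bS_p$, then
$$
\|g(M)Y-Yg(N)\|_p\le\const\|g\|_{\Lip}\sum_j\|M_jY-YN_j\|_p .
$$
This is the commutator estimate for self-adjoint tuples (\cite{KPSS}, \cite[\S\,5]{CMPS}) combined with the Fuglede inequality $\|M_j^*Y-YN_j^*\|_p\le\const\|M_jY-YN_j\|_p$ (\cite{AD}, \cite{Sh}).

\smallskip
(b) If $\sigma$ is an invertible isometry of $\bS_p$ and $h$ is analytic near $\overline\D$, then $\|h(\sigma)\|\le\const\max_\T(|h|+|(1-\zeta)h'|)$. This is a case of the Marcinkiewicz functional calculus on UMD spaces \cite{BG}.

\smallskip
(c) For an operator function $h$ with dyadic pieces $h_m$, the block Hankel matrix $\Gamma=\{\widehat h(k+l)\}_{k,l\ge0}$ satisfies $\|\Gamma\|_p^p\asymp\sum_m2^m\|h_m\|^p_{L^p(\T;\bS_p)}$, see \cite{P1}.

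\smallskip
Scalar functions of $(k,l)$ will act on block matrices entrywise. Apply (a) to finite diagonal matrices and $g=\max(\operatorname{Re}z,0)$. We see that every function
\begin{equation}\label{Schur}
\frac{a_k}{a_k+b_l},\qquad a_k,b_l\ge0,\quad a_k+b_l>0,
\end{equation}
acts on $\bS_p$ with norm at most a constant.

\medskip
{\bf The model.} Let $f$ be a polynomial and let the contractions be strict. By Ando's theorem, there are commuting isometries $V_1,V_2$ whose adjoints extend $R_1^*,R_2^*$. The unitary part of $V_1V_2$ reduces both $V_j$ and is orthogonal to the original space, so we can discard it. Then $V_1V_2$ is the shift on a space $H^2(F)$, and $V_j$ is multiplication by an inner function $\Psi_j$, with $\Psi_1\Psi_2=\Psi_2\Psi_1=\zeta I$. It follows that $\Psi_j(\zeta)=B_j+\zeta B_j'$ and that $\Psi_j(\zeta)$ is unitary for $\zeta\in\T$. This is the Berger--Coburn--Lebow model \cite{BCL}.

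The same construction for $T^*$ gives a space $H^2(E)$ and polynomials $\Phi_j(\zeta)=A_j+\zeta A_j'$ with the same properties. Here $T_j$ is a restriction of $\Phi_j(S^*)$, and $S$ denotes the shift.

A \emph{matrix} on a set $\Omega\subset\Z^2$ is any family of bounded operators $Y(k,l):F\to E$, $(k,l)\in\Omega$. We put $\|Y\|_p=\infty$ if it does not define an operator in $\bS_p$. The set $\Omega$ will be $\Z^2$, $\Z\times\Z_+$, $\Z_+\times\Z$ or $\Z_+^2$. Define
\begin{gather*}
(\sh Y)(k,l)=Y(k+1,l),\qquad(\tsh Y)(k,l)=Y(k,l+1),\\
\mathsf z_jY=A_jY+A_j'\sh Y,\qquad\mathsf w_jY=YB_j+(\tsh Y)B_j',\\
\delta_j=\mathsf z_j-\mathsf w_j,\qquad\delta_f=f(\mathsf z)-f(\mathsf w),\qquad
\N(Y)=\|\delta_1Y\|_p+\|\delta_2Y\|_p .
\end{gather*}
The operators $\mathsf z_j,\mathsf w_j$ commute with each other and with restriction to a smaller $\Omega$, and they are contractions on $\bS_p$. Also $\mathsf z_1\mathsf z_2=\sh$ and $\mathsf w_1\mathsf w_2=\tsh$. Hence $\sh-\tsh=\mathsf z_1\delta_2+\mathsf w_2\delta_1$, and
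\begin{equation}\label{st}
\|(\sh-\tsh)Y\|_p\le\N(Y).
\end{equation}

Extend $Q$ by zero to an operator from $H^2(F)$ to $H^2(E)$, and let $Y$ be its matrix on $\Z_+^2$. Then $\delta_fY$ is the matrix of $f(T)Q-Qf(R)$, extended by zero. So it suffices to prove that
\begin{equation}\label{goal}
\|\delta_fY\|_p\le\const\|f\|_\Lip\,\N(Y)
\end{equation}
for all matrices on $\Z_+^2$.

\begin{lem}\label{half}
Inequality \eqref{goal} holds for $Y\in\bS_p$ on $\Z\times\Z_+$ and on $\Z_+\times\Z$.
\end{lem}

\Pf On $\Z^2$, the operators $\mathsf z_j$ and $\mathsf w_j$ are left and right multiplications by unitary operators. So there \eqref{goal} follows from (a). By symmetry, it is enough to extend a matrix $Y$ from $\Z\times\Z_+$ to $\Z^2$ with control of $\N$.

Let $\iota$ be extension by zero, and put $D=I-r\sh^{-1}\tsh$, $0<r<1$. The complex powers of $D$ are power series in $\sh^{-1}\tsh$, so they commute with restriction. By (b), $\|D^{i\tau}\|\le\const e^{2|\tau|}$ for real $\tau$, uniformly in $r$. Put
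$$
\mathcal EY=\pi^{-1/2}\int_{\mathbb R}e^{-\tau^2}D^{i\tau}\iota D^{-i\tau}Y\,d\tau .
$$
Then $\mathcal EY$ extends $Y$ and $\|\mathcal E\|\le\const$. Shifting the contour gives
$$
D\mathcal EY=\pi^{-1/2}\int_{\mathbb R}e^{-(\tau+i)^2}D^{i\tau}\iota D^{-i\tau}DY\,d\tau .
$$
Hence $\|(\sh-\tsh)\mathcal EY\|_p\le\const\big(\|(\sh-\tsh)Y\|_p+(1-r)\|Y\|_p\big)$.

The operator $\mathcal E$ commutes with $\sh$ and with multiplications by constant operators. Therefore it commutes with the map $Y\mapsto\delta_jY-((\sh-\tsh)Y)B_j'$. Using \eqref{st}, we conclude that $\N(\mathcal EY)\le\const(\N(Y)+(1-r)\|Y\|_p)$. Apply \eqref{goal} to $\mathcal EY$, restrict to $\Z\times\Z_+$, and let $r\to1$. \bl

\begin{lem}\label{Hank}
Inequality \eqref{goal} holds for matrices on $\Z_+^2$ with $\sh Y=\tsh Y$.
\end{lem}

\Pf Write $f=(f-f(0,z_2))+(f(0,z_2)-f(0,0))+f(0,0)$. By symmetry, we may assume that $f$ is divisible by $z_1$. Then there is a polynomial $\varphi$ such that
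$$
f(z)-f(w)\equiv(z_1-w_1)\varphi(z,w)\pmod{z_1z_2-w_1w_2}.
$$
Indeed, let $f=z_1^az_2^b$ with $a\ge1$. If $a\ge b$, the left-hand side is congruent to $(z_1z_2)^b(z_1^{a-b}-w_1^{a-b})$. If $a<b$, it is congruent to a multiple of $z_1(z_2-w_2)\equiv-w_2(z_1-w_1)$.

Thus $\delta_fY=\varphi(\mathsf z,\mathsf w)\delta_1Y$. Let $\Theta(\zeta)$ be the operator on $\bS_p(F,E)$ obtained from $\varphi$ by substituting left multiplication by $\Phi_j(\zeta)$ for $z_j$ and right multiplication by $\Psi_j(\zeta)$ for $w_j$. It is a polynomial in $\zeta$. If $\delta_1Y$ is the Hankel matrix with symbol $h$, then $\delta_fY$ is the Hankel matrix whose symbol $\tilde h$ is the analytic part of $\Theta(\bar\zeta)h(\zeta)$.

Fix $\zeta\in\T$, and put $U=\Phi_1(\zeta)$, $V=\Psi_1(\zeta)$ and $g(\lambda)=f(\lambda,\zeta/\lambda)$. The function $\varphi(\lambda,\zeta/\lambda,\mu,\zeta/\mu)$ is the divided difference of $g$. So
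$$
\Theta(\zeta)(Uy-yV)=g(U)y-yg(V),\qquad\text{and}\quad\Theta(\zeta)y=g'(U)y\quad\text{if }Uy=yV .
$$
By the mean ergodic theorem, each $y\in\bS_p$ is a sum $y'+y''$, where $Uy'=y'V$, $\|y'\|_p\le\|y\|_p$, and $y''$ is a limit of operators of the form $Ux-xV$. Hence (a) gives $\|\Theta(\zeta)\|\le\const\|f\|_\Lip$.

The piece $\tilde h_m$ depends only on the pieces $h_{m'}$ with $m'\ge m-1$. Therefore
$$
2^{m/p}\|\tilde h_m\|_{L^p(\T;\bS_p)}\le\const\|f\|_\Lip\sum_{m'\ge m-1}2^{(m-m')/p}\,2^{m'/p}\|h_{m'}\|_{L^p(\T;\bS_p)} .
$$
The result follows from (c) and Young's inequality. \bl

\begin{lem}\label{Hardy}
On $\Z_+^2$, the following operators are bounded on $\bS_p$, $1<p<\infty$:
$$
(\mathcal CX)(k,l)=\frac1{l+1}\sum_{i=0}^lX(k+i,l-i),\qquad
(\Pi X)(k,l)=\frac1{k+l+1}\sum_{i=0}^{k+l}X(i,k+l-i).
$$
\end{lem}

\Pf Let $X$ be finitely supported, and extend it by zero to $\Z^2$. Let $P_b$ be the projection onto the columns with $2^b\le l+1<2^{b+1}$. We have $\mathcal C=\sum_{g\ge0}\mathcal C_g$, where $\mathcal C_gX=\sum_{b\ge g}\mathcal C(XP_{b-g})P_b$.

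On each antidiagonal, $\mathcal C_g$ is a direct sum of scalar matrices of size at most $2^b\times2^{b-g}$ with entries at most $2^{-b}$. So its norm on $\bS_2$ is at most $2^{-g/2}$. By interpolation, it suffices to bound $\mathcal C_g$ on each $\bS_p$, $1<p<\infty$, uniformly in $g$.

Put $r_b=1-2^{-b-1}$, $Y_b=r_b^{\,l}XP_{b-g}$ and $Z_b=(I-r_b\sh\tsh^{-1})^{-1}Y_b$. On $\Z_+^2$,
$$
\mathcal C(XP_{b-g})P_b=\frac{r_b^{-l}}{(1-r_b)(l+1)}\,(1-r_b)Z_bP_b ,
$$
and the fraction is at most $8$ on the columns of $P_b$. Let $Y$ and $Z$ be the rows $(Y_b)_b$ and $(Z_b)_b$. Let $S$ now be the bilateral shift and put $N=\bigoplus_br_bS^*$. Then $SZ-ZN=SY$ and $|S|Z-Z|N|=((1-r_b)Z_b)_b$. By (a) for the function $z\mapsto|z|$,
$$
\|\mathcal C_gX\|_p\le8\big\|((1-r_b)Z_b)_b\big\|_p\le\const\|Y\|_p\le\const\|X\|_p .
$$
Thus $\mathcal C$ is bounded, and so is its mirror image $\mathcal C'$, in which $k$ and $l$ are interchanged. Finally,
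$$
\Pi X=(k+l+1)^{-1}\big((l+1)\mathcal CX+(k+1)\mathcal C'X-X\big),
$$
and we can use \eqref{Schur}. \bl

\medskip
{\bf Proof of Theorem \ref{pairs}.} Let $Y$ be a matrix on $\Z_+^2$ with $\N(Y)<\infty$. Write $n=k+l$, $X=(\sh-\tsh)Y$ and $Y^\circ=Y-\Pi Y$. Summation by parts along an antidiagonal gives
$$
Y^\circ(k,l)=\sum_{i=0}^{n-1}\Big(\frac{i+1}{n+1}-1_{\{i\ge k\}}\Big)X(i,n-1-i).
$$
Put $\tilde X(k,l)=X(k,l-1)$ for $l\ge1$ and $\tilde X(k,0)=0$. It follows that
\begin{gather*}
\frac{Y^\circ}{n+1}=\Pi\Big(\frac{k+1}{n+1}\tilde X\Big)-\frac{l+1}{n+1}\,\mathcal C\tilde X,\\
(\sh\Pi-\Pi\sh)Y=-\Pi\Big(\frac{l+1}{n+2}X\Big),\qquad
(\tsh\Pi-\Pi\tsh)Y=(\sh\Pi-\Pi\sh)Y+\Pi X .
\end{gather*}
Since $\Pi$ commutes with multiplications by constant operators, Lemma \ref{Hardy}, \eqref{Schur} and \eqref{st} yield
\begin{equation}\label{Poin}
\N(\Pi Y)+\N(Y^\circ)+\Big\|\frac{Y^\circ}{n+1}\Big\|_p\le\const\N(Y).
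\end{equation}
Lemma \ref{Hank} now gives the required bound for $\delta_f\Pi Y$.

To estimate $\delta_fY^\circ$, put $Z=\rho^nY^\circ$, $0<\rho<1$. The function $(1-\rho)(n+2)\rho^n$ acts on $\bS_p$ with norm at most $2$, because $n+2=(k+1)+(l+1)$ and $(1-\rho)(k+1)\rho^k\le1$. In particular, $Z\in\bS_p$. We have
$$
\delta_jZ=\rho^n\delta_jY^\circ-(1-\rho)(n+2)\rho^n\Big(A_j'\,\sh\frac{Y^\circ}{n+1}-\Big(\tsh\frac{Y^\circ}{n+1}\Big)B_j'\Big).
$$
So by \eqref{Poin}, $\N(Z)+\|Z/(n+1)\|_p\le\const\N(Y)$, uniformly in $\rho$.

Let $\chi=(k+1)/(n+2)$, and extend $\chi Z$ by zero to $\Z\times\Z_+$. On this half-plane,
$$
\delta_j(\chi Z)=\chi\,\delta_jZ+A_j'\,\sh\Big(\frac{1-\chi}{n+1}Z\Big)+\tsh\Big(\frac{\chi}{n+1}Z\Big)B_j' ,
$$
where the three products are formed on $\Z_+^2$ and extended by zero. By \eqref{Schur}, $\N(\chi Z)\le\const\N(Y)$ on the half-plane. Lemma \ref{half} then gives $\|\delta_f(\chi Z)\|_p\le\const\|f\|_\Lip\N(Y)$.

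The matrix $(1-\chi)Z$ is treated in the same way on $\Z_+\times\Z$. Restricting to $\Z_+^2$ and adding, we obtain the same bound for $\delta_fZ$. Finally, $\delta_fZ\to\delta_fY^\circ$ entrywise as $\rho\to1$, which proves \eqref{goal}. \bl

\end{document}
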